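\documentclass{amsproc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ap}{Assumption}[section]
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\hh}{\mathfrak h}
\newcommand{\tw}{\widetilde\omega}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Splitting approximations beyond order one]
{Sharp strong convergence rates beyond order one for splitting
approximations of the stochastic Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
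We study explicit time discretizations of the stochastic Allen--Cahn equation
with additive noise on a smooth bounded domain of dimension $d\le3$. For
space-time white noise in dimension one, the best strong rate known so far is
$1-\epsilon$.

We first prove that the usual splitting scheme has strong order $1$, without
loss and uniformly in time and space, for a class of rough noises in dimension
$d\le3$ which contains white noise when $d=1$. We then introduce a splitting
scheme based on time averages of the stochastic convolution and on a
deterministic correction of the drift. It has strong order $\frac54$ for white
noise and $\frac32$ for regular noise. Finally, we show that both rates for
white noise are sharp. No method based on grid values of the stochastic
convolution exceeds order $1$, and no method based on $N$ prescribed linear
functionals of each Fourier mode of the noise converges faster than $N^{-5/4}$.
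\end{abstract}

\maketitle

\section{Introduction}

The Allen--Cahn equation is a basic model of phase separation, and a random
forcing is added to it to account for thermal fluctuations. The forcing makes
the solution rough in time, which limits the accuracy of time-stepping methods.

Our aim is to determine this limit for the equation
\begin{equation}\label{ac}
dX(t)=\big(AX(t)+F(X(t))\big)dt+Q\,dW(t),\quad t\in(0,T],\qquad X(0)=X_0 .
\end{equation}
Here $F(z)=z-z^3$, $A$ is the Dirichlet Laplacian on a smooth bounded domain
$\OO\subset\R^d$, $d\le3$, and $W$ is a cylindrical Wiener process on
$L^2(\OO)$. Space-time white noise corresponds to $d=1$, $Q=I$. We write
$S(t)=e^{tA}$, $\omega(t)=\int_0^tS(t-s)Q\,dW(s)$, $h=T/N$ and $t_n=nh$. The flow
of $\dot z=az-z^3$ is
\[
\Phi^a_t(z)=ze^{at}\Big(1+2z^2\int_0^te^{2as}ds\Big)^{-\frac12}.
\]
Br\'ehier and Gouden\`ege \cite{BG19} proposed the splitting scheme
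\begin{equation}\label{spl}
X_{n+1}=S(h)\Phi^1_h(X_n)+\int_{t_n}^{t_{n+1}}S(t_{n+1}-s)Q\,dW(s).
\end{equation}
Br\'ehier, Cui and Hong proved that it has strong order $\frac14$ for white noise
\cite[Theorem 3.1]{BCH}. They also obtained order $1$ when $d=1$,
$(-A)^{1/2}Q$ is Hilbert--Schmidt and $X_0\in H^2\cap H^1_0$
\cite[Theorem 4.1]{BCH}.

Several improvements have followed. For regular noise, order $1$ holds in
dimension $d\le3$ for the backward Euler method \cite{QW19}; for Lipschitz drifts
and trace class noise see also the earlier paper \cite{WQ15}. For white noise,
$\frac14$ is the optimal rate of methods based on increments of $W$
\cite{DG01,BGJK}. Methods which sample $\omega$, as suggested in \cite{JK09a}, can
do better, and Wang \cite{Wan20} reached $\frac12-\epsilon$ with a tamed scheme.
The work closest to ours is that of Djurdjevac, Gerencs\'er and Kremp
\cite{DGK24}. Using stochastic sewing, they proved the rate $1-\epsilon$ in the
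$L^2$ norm for \eqref{spl} on the one-dimensional torus, with $X_0\in C^{1/2}$.
They also showed, for a linear drift, that no method based on the values
$\omega(t_n)$ exceeds order $1$. The recent scheme of \cite{AGK26} raises the
spatial rate to $\frac32-\epsilon$ and keeps the temporal rate $1-\epsilon$. We are
not aware of any temporal rate of $1$ or more for Eq.~\eqref{ac} with white noise.

We measure the regularity of the noise by a number $\gamma\in(0,\frac12]$, defined
in Assumption~\ref{ass}. It equals $\frac14$ for white noise, and $\frac12$ under the
hypotheses of \cite[Theorem 4.1]{BCH}. Our first result, Theorem~\ref{tm1},
concerns the interpolation $X^N$ of \eqref{spl}. For every $\gamma>0$ and every
H\"older continuous $X_0$ vanishing on $\partial\OO$,
\[
\Big\|\sup_{t\in[0,T]}\|X^N(t)-X(t)\|_{L^\infty}\Big\|_{L^p(\Omega)}\le Ch .
\]
This contains \cite[Theorem 4.1]{BCH} and extends it to $d=2,3$. For the
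Allen--Cahn drift, it also removes the loss $\epsilon$ of \cite{DGK24}, in a
stronger norm.

To go beyond order $1$, we sample one more Gaussian field per step. Set
\begin{equation}\label{avg}
\bar\omega_n=\frac1h\int_{t_n}^{t_{n+1}}\omega(s)ds,\qquad
v_n(x)=\frac1h\int_{t_n}^{t_{n+1}}\E\big|\omega(s,x)-\bar\omega_n(x)\big|^2ds .
\end{equation}
The \emph{averaged splitting scheme} is defined by $V_0=X_0$ and
\begin{equation}\label{aspl}
\begin{aligned}
V_{n+1}&=S(\tfrac h2)\Big(\Phi_h^{1-3v_n}\big(S(\tfrac h2)V_n+\bar\omega_n\big)
-\bar\omega_n\Big),\\
\widehat X_n&=V_n+\omega(t_n).
\end{aligned}
\end{equation}
It is explicit and evaluates the flow once per step. It is a Strang splitting of
the equation for $X-\omega$, in which $\omega$ is replaced by its average. The
deterministic function $v_n$ restores the variance lost by averaging. Our main
result, Theorem~\ref{tm2}, states that for $X_0\in C^{2\gamma}$ vanishing on
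$\partial\OO$,
\[
\max_{n\le N}\ \sup_{x\in\OO}\big\|\widehat X_n(x)-X(t_n,x)\big\|_{L^p(\Omega)}
\le Ch^{1+\gamma}.
\]
The order is thus $\frac54$ for white noise, and $\frac32$ in the setting of
\cite[Theorem 4.1]{BCH}. For white noise, Theorem~\ref{tm3} gives matching lower
bounds for Eq.~\eqref{ac} itself. In particular, $\frac54$ cannot be improved by
sampling any fixed number of further linear functionals per step and per mode.

Both upper bounds come from one observation. The paths of $\omega$ are rough, but
the elements of its Cameron--Martin space have a full time derivative, by maximal
regularity. Hence the difference between $\omega$ and a step approximation of
$\omega$ is of size $h$ when tested against a deterministic function. This bound
survives Wick multiplication by other Gaussian fields, and the product rule for
the heat operator then allows random coefficients. Neither stochastic sewing nor
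exponential integrability is needed.

Several ingredients are borrowed. Time integrals of the noise appear in the
averaged schemes of \cite{GK01} for random ODEs, in the Taylor and Runge--Kutta
schemes of \cite{JK09b,JK10} for SPDEs, and in the splitting methods of
\cite{FRS24} for SDEs. They also appear in the schemes of \cite{BJK16,HMR24},
which have order up to $\frac32$ for trace class noise and globally Lipschitz
coefficients. Expanding the drift in Wick powers of $\omega$ is the device of
\cite{DD03}. Our stability argument is a pointwise variant of the comparison with
an auxiliary process in \cite{BJ19,BCH}. Lower bounds based on the unobserved
part of the noise go back to \cite{CC80,DG01}. Unlike \cite{DGK24,AGK26}, we treat
only the cubic drift, and we do not discretize in space.

Section~\ref{sec2} fixes the setting. Section~\ref{sec3} contains the Gaussian
estimates and the analysis of \eqref{spl}. The scheme \eqref{aspl} is analyzed in
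Section~\ref{sec4}, and the lower bounds are proved in Section~\ref{sec5}.

Constants $c,C>0$ may depend on $\OO,T,Q,X_0$ and on the exponents involved, but
never on $N$. The letter $K$ stands for a nonnegative random variable whose
moments of every order are bounded uniformly in $N$. It does not depend on time
or space variables or on indices. These quantities may change from line to line.

\section{Preliminaries}\label{sec2}

Let $\HH=L^2(\OO)$, with norm $\|\cdot\|$ and inner product $\la\cdot,\cdot\ra$, and
let $\HH^\nu=D((-A)^{\nu/2})$. Let $(e_k)_{k\ge1}$ be an orthonormal basis with
$Ae_k=-\lambda_ke_k$ and $e_1>0$, and write $W=\sum_k\beta_ke_k$. We denote by $\EE$
the space of continuous functions on $\overline\OO$ which vanish on $\partial\OO$.
For $\alpha\in(0,1]$, $C_0^\alpha$ is the set of $\xi\in\EE$ with finite H\"older
seminorm $[\xi]_\alpha$; thus $C^1_0$ consists of Lipschitz functions. The symbol
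$\|\cdot\|_\infty$ is the supremum norm on $\OO$ or on $[0,T]\times\OO$. For a random
field $\xi$ on $\OO$ we set
\[
\|\xi\|_{(p)}=\sup_x\|\xi(x)\|_{L^p(\Omega)},\qquad
[\xi]_{\alpha,p}=\sup_{x\ne y}\frac{\|\xi(x)-\xi(y)\|_{L^p(\Omega)}}{|x-y|^\alpha}.
\]
Finally, $\II_j=[t_j,t_{j+1})$ and $(S*f)(t)=\int_0^tS(t-s)f(s)ds$.

The kernel $G_t(x,y)$ of $S(t)$ is symmetric and nonnegative, and has mass at most
one. On bounded time intervals it satisfies (see \cite[Chapter IV, \S16]{LSU68})
\begin{equation}\label{gauss}
G_t(x,y)+t^{\frac12}|\nabla_xG_t(x,y)|+t|\partial_tG_t(x,y)|
\le Ct^{-\frac d2}e^{-c|x-y|^2/t}.
\end{equation}
By Minkowski's inequality, an integral operator whose kernel satisfies
$\sup_x\int|k(x,y)|dy\le L$ has norm at most $L$, both for $\|\cdot\|_\infty$ and for
$\|\cdot\|_{(p)}$. The next lemma is classical. We include a proof because the
endpoint $\alpha=1$ will be used.

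\begin{lm}\label{semi}
Let $\alpha\in(0,1]$, $\xi\in C_0^\alpha$, $0<t\le 2T$ and $i\in\{1,2\}$. Then
\[
\|S(t)\xi-\xi\|_\infty+t^i\|A^iS(t)\xi\|_\infty\le Ct^{\frac\alpha2}[\xi]_\alpha,
\qquad [S(t)\xi]_\alpha\le C[\xi]_\alpha .
\]
For $\EE$-valued random variables, the same bounds hold with $\|\cdot\|_{(p)}$ and
$[\cdot]_{\alpha,p}$.
\end{lm}

\begin{proof}
Let $B$ be the Brownian motion with generator $\Delta$, started at $x$ and stopped
on $\partial\OO$. Then $S(t)\xi(x)=\E\xi(B_t)$ and $\E|B_t-x|^2\le2dt$, which bounds
$S(t)\xi-\xi$. Next, choose $m$ with $2^mt\in[2T,4T)$ and write
\[
AS(t)\xi=AS(2^mt)\xi+\sum_{l=0}^{m-1}AS(2^lt)\big(I-S(2^lt)\big)\xi .
\]
By \eqref{gauss}, $AS(s)$ has norm at most $C/s$ on $L^\infty$. Summing the geometric
series gives the case $i=1$, and $A^2S(t)=(AS(t/2))^2$ gives the case $i=2$.

Since $e_1$ is comparable to the distance to $\partial\OO$, we have
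$|\xi|\le C[\xi]_\alpha e_1^\alpha$. Jensen's inequality gives
$S(t)e_1^\alpha\le e_1^\alpha$. Hence $|S(t)\xi(x+z)-S(t)\xi(x)|\le C[\xi]_\alpha|z|^\alpha$
on the parabolic boundary of $(0,2T]\times(\OO\cap(\OO-z))$. The maximum principle
extends this bound to the interior. For random $\xi$, apply these estimates to
$x\mapsto\E[Z\xi(x)]$ with $\|Z\|_{L^{p'}(\Omega)}=1$.
\end{proof}

The initial value $X_0\in\EE$ is deterministic, and the following condition is in
force throughout.

\begin{ap}\label{ass}
One of the following holds.
\begin{enumerate}
\item[(a)] $Q$ is bounded from $\HH$ to $L^r(\OO)$, where $2\le r<\infty$ and $r>d$.
\item[(b)] $Q$ is bounded from $\HH$ to $\HH^\nu$, where $\nu>\frac d2$. We then put
$r=\infty$.
\end{enumerate}
We set $\gamma=\frac12-\frac d{2r}\in(0,\frac12]$ and denote by $r'\in[1,2]$ the
exponent conjugate to $r$.
\end{ap}

If $d=1$, every bounded operator $Q$ on $\HH$ is admissible, with $\gamma=\frac14$. If
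$(-A)^{1/2}Q$ is bounded, the Sobolev embedding gives $\gamma=\frac12$ for $d=1$, any
$\gamma<\frac12$ for $d=2$, and $\gamma=\frac14$ for $d=3$. The operator
$Q=(-A)^{-\nu/2}$, $\nu\ge0$, is admissible whenever $\nu>\frac d2-1$, which is the
whole range in which $\omega$ takes values in $\HH$.

Let $\hh=L^2(0,T;\HH)$ and $W(f)=\int_0^T\la f,dW\ra$ for $f\in\hh$. Maximal regularity
states that $f\mapsto\partial_t(S*f)$ is bounded on $L^2(0,T;E)$. For $E=\HH^\nu$ this
is the usual energy estimate, and for $E=L^r$, $1<r<\infty$, see \cite{HP97}. In both
cases of Assumption~\ref{ass} we obtain
\begin{equation}\label{maxreg}
\|Qf\|_{L^2(0,T;L^r)}+\|\partial_t(S*Qf)\|_{L^2(0,T;L^r)}\le C\|f\|_\hh .
\end{equation}
The Wick product $\wick{W(f_1)\cdots W(f_m)}$ is the multiple Wiener integral of
$f_1\otimes\dots\otimes f_m$. The multiple integral of $f\in\hh^{\otimes m}$ has
$L^p(\Omega)$ norm at most $C(m,p)\|f\|_{\hh^{\otimes m}}$. For centered jointly Gaussian
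variables $a,b$,
\begin{equation}\label{wick}
a^2=\wick{a^2}+\E a^2,\qquad a^3=\wick{a^3}+3a\,\E a^2,\qquad
b\,\wick{a^2}=\wick{a^2b}+2a\,\E[ab].
\end{equation}
These facts can be found in \cite{Jan97}.

The mild solution of Eq.~\eqref{ac} is decomposed as
\[
X=V+\omega,\qquad V=u+Y,\qquad u(t)=S(t)X_0,\qquad Y=S*F(X).
\]
For each path $\omega\in C([0,T];\EE)$, the equation $\partial_tV=AV+F(V+\omega)$,
$V(0)=X_0$, has a unique mild solution in $C([0,T];\EE)$; see \cite[Chapter 7]{DZ14}.
Since $VF(V+\omega)\le0$ where $|V|\ge1+\|\omega\|_\infty$, the maximum principle gives
\begin{equation}\label{sup}
\|X\|_\infty\le1+\|X_0\|_\infty+2\|\omega\|_\infty .
\end{equation}

Both schemes approximate $X(t_n)$ by $V_n+\omega(t_n)$, where $V_0=X_0$ and
\begin{equation}\label{gen}
U_n=S(\theta h)V_n+\zeta_n,\qquad
V_{n+1}=S((1-\theta)h)\big(\Phi_h^{a_n}(U_n)-\zeta_n\big).
\end{equation}
The parameters $(\theta,\zeta_n,a_n)$ are $(0,\omega(t_n),1)$ for \eqref{spl}, and
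$(\frac12,\bar\omega_n,1-3v_n)$ for \eqref{aspl}. In either case we put
\[
\zeta(s)=\zeta_j\ \ (s\in\II_j),\qquad \tw=\omega-\zeta,
\]
\[
F_n(z)=a_nz-z^3,\qquad \Psi_n(z)=h^{-1}\big(\Phi_h^{a_n}(z)-z\big).
\]
The dependence of $a_n$, $F_n$ and $\Psi_n$ on $x$ is not displayed.
Lemma~\ref{ou} below shows that $-C\le a_n\le1$.

\begin{lm}\label{flow}
For $z,z'\in\R$,
\begin{align*}
|\Phi_h^{a_n}(z)-\Phi_h^{a_n}(z')|&\le e^h|z-z'|,\\
|\Psi_n(z)-\Psi_n(z')|&\le C(1+|z|^2+|z'|^2)|z-z'|,\\
|\Psi_n(z)-F_n(z)|&\le Ch(1+|z|^5),\\
\big|\Psi_n(z)-F_n\big(z+\tfrac h2F_n(z)\big)\big|&\le Ch^2(1+|z|^9).
\end{align*}
\end{lm}

\begin{proof}
Since $F_n'\le1$ and $F_n(0)=0$, the map $\Phi_t^{a_n}$ is $e^t$-Lipschitz and fixes
$0$. The second bound then follows from
$\Psi_n(z)=h^{-1}\int_0^hF_n(\Phi_t^{a_n}(z))dt$. The first two time derivatives of the
integrand are $F_n'F_n$ and $F_n''F_n^2+(F_n')^2F_n$, evaluated at $\Phi_t^{a_n}(z)$. This
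gives the third bound. It also shows that $\Psi_n(z)$ differs from
$F_n(z)+\frac h2F_n'(z)F_n(z)$ by at most $Ch^2(1+|z|^9)$. By Taylor's formula, the same
is true of $F_n(z+\frac h2F_n(z))$.
\end{proof}

\begin{rk}
Suppose that $Qe_k=\sqrt{q_k}e_k$. The modes of $\omega$ are then independent
Ornstein--Uhlenbeck processes. Given $\omega(t_n)$, the pair
$(\bar\omega_n,\omega(t_{n+1}))$ is sampled exactly with two normal variables per mode.
With $\phi(z)=(1-e^{-z})/z$ and $z_k=\lambda_kh$, integrating the covariance gives
\[
v_n=\sum_k\frac{q_k}{2\lambda_k}\Big(1-\frac{2(1-\phi(z_k))}{z_k}
-e^{-2\lambda_kt_n}\big(\phi(2z_k)-\phi(z_k)^2\big)\Big)e_k^2 .
\]
\end{rk}

\section{Strong convergence order 1 of the splitting scheme by a Wiener chaos
approach}\label{sec3}

Apart from Theorem~\ref{tm1}, the statements of this section hold for both
choices of parameters in \eqref{gen}. They will be used again in
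Section~\ref{sec4}.

\subsection{A priori estimates and regularity properties}

For functions on $(0,T)\times\OO$, we introduce
\[
\|\varphi\|_*=\|\varphi\|_{L^2(0,T;L^{r'})},\qquad
\Gamma_{t,x}(s,y)=\mathbf 1_{s<t}\,G_{t-s}(x,y).
\]
Then $\omega(t,x)=W(g_{t,x})$, where $g_{t,x}(s)=Q^*\Gamma_{t,x}(s,\cdot)$ and
$Q^*:L^{r'}\to\HH$ is bounded. Equivalently,
\begin{equation}\label{repr}
\la g_{t,x},f\ra_\hh=(S*Qf)(t,x),\qquad f\in\hh .
\end{equation}

\begin{lm}\label{ou}
For $t,t'\in[0,T]$, $x,x'\in\overline\OO$ and $p\ge1$,
\begin{align}
\|\Gamma_{t,x}-\Gamma_{t',x'}\|_*&\le C\big(|t-t'|^\gamma+|x-x'|^{\gamma}\big),\label{Gam}\\
\|\omega(t,x)-\omega(t',x')\|_{L^p(\Omega)}&\le C\big(|t-t'|^\gamma+|x-x'|^{2\gamma}\big).
\label{om}
\end{align}
In particular, $\|\tw(s)\|_{(p)}\le Ch^\gamma$, $0\le v_n\le Ch^{2\gamma}$ and
$\sup_t[\omega(t)]_{\gamma/2}\le K$.
\end{lm}

\begin{proof}
By \eqref{gauss},
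\begin{equation}\label{Gr}
\|G_s(x,\cdot)\|_{L^{r'}}+s^{\frac12}\|\nabla_xG_s(x,\cdot)\|_{L^{r'}}
+s\|\partial_sG_s(x,\cdot)\|_{L^{r'}}\le Cs^{\gamma-\frac12}.
\end{equation}
Put $\delta=|t-t'|$ and $\ell=|x-x'|$. The points $x,x'$ are joined in $\overline\OO$ by
a path of length at most $C\ell$. Therefore
\begin{align*}
\|\Gamma_{t,x}-\Gamma_{t',x}\|_*^2&\le C\int_0^Ts^{2\gamma-1}\min(1,\delta^2/s^2)\,ds
\le C\delta^{2\gamma},\\
\|\Gamma_{t,x}-\Gamma_{t,x'}\|_*^2&\le C\int_0^Ts^{2\gamma-1}\min(1,\ell^2/s)\,ds .
\end{align*}
The last integral is always at most $C\ell^{2\gamma}$, and it is at most $C\ell^{4\gamma}$
if $\gamma<\frac12$. This proves \eqref{Gam}, and \eqref{om} in case (a). In case (b),
the energy estimate gives $\|(S*Qf)(t)\|_{\HH^{\nu+1}}\le C\|f\|_\hh$, and $\HH^{\nu+1}$
embeds into $C^1(\overline\OO)$. By \eqref{repr}, $\|g_{t,x}-g_{t,x'}\|_\hh\le C\ell$, so
\eqref{om} holds again. The remaining claims follow from \eqref{om} and
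Kolmogorov's continuity theorem.
\end{proof}

\begin{lm}\label{pri}
Let $X_0\in C_0^\alpha$, $\alpha\in(0,1]$, and $\kappa=\min(\alpha,\frac\gamma2)$. Then
\begin{gather}
\|X\|_\infty+\sup_t[F(X(t))]_\kappa\le K,\label{Xreg}\\
\|Y\|_\infty+\|\nabla Y\|_\infty+\|\Delta Y\|_\infty+\|\partial_tY\|_\infty\le K,\label{Yreg}\\
\sup_{s,s'\in\II_j}\|V(s)-V(s')\|_\infty\le Kh\,t_{j+1}^{\frac\alpha2-1}.\label{osc}
\end{gather}
\end{lm}

\begin{proof}
By \eqref{sup}, $\|X\|_\infty\le K$. Then \eqref{gauss} bounds $Y$ and $\nabla Y$. Together
with Lemmas~\ref{semi} and~\ref{ou}, this gives $\sup_t[X(t)]_\kappa\le K$, and hence
\eqref{Xreg}. Since $F(X(s))$ vanishes on $\partial\OO$, Lemma~\ref{semi} yields
$\|AY(t)\|_\infty\le K\int_0^t(t-s)^{\kappa/2-1}ds$. As $\partial_tY=AY+F(X)$, we get
\eqref{Yreg}. Thus $Y$ oscillates by at most $Kh$ on $\II_j$. By Lemma~\ref{semi}, $u$
oscillates by at most $Ch^{\alpha/2}$ on $\II_0$, and by at most $Cht_j^{\alpha/2-1}$ on
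$\II_j$ for $j\ge1$. This proves \eqref{osc}.
\end{proof}

\subsection{Strong convergence order 1 for rough noise}

As in \cite{BCH}, the scheme \eqref{spl} is interpolated on $[t_n,t_{n+1}]$ by
\[
X^N(t)=S(t-t_n)\big(X_n+(t-t_n)\Psi_n(X_n)\big)+\int_{t_n}^tS(t-s)Q\,dW(s).
\]

\begin{tm}\label{tm1}
Let $d\le3$, let Assumption~\ref{ass} hold, and let $X_0\in C_0^\alpha$ for some
$\alpha\in(0,1]$. Then for every $p\ge1$,
\[
\Big\|\sup_{t\in[0,T]}\|X^N(t)-X(t)\|_\infty\Big\|_{L^p(\Omega)}\le Ch .
\]
\end{tm}

The proof rests on two propositions. The first one reduces the error of
\eqref{gen} to the accumulated defect of the exact solution, which is
\begin{equation}\label{defect}
R_n=Y(t_n)-h\sum_{j<n}S(t_n-t_j-\theta h)\Psi_j(U_j^*),\qquad
U_j^*=S(\theta h)V(t_j)+\zeta_j .
\end{equation}

\begin{prop}\label{stab}
For all $n\le N$, pointwise on $\OO$,
\[
|V(t_n)-V_n|\le|R_n|+Kh\sum_{j<n}S(t_n-t_j)|R_j| .
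\]
\end{prop}

The second one controls the oscillating part of the defect. For integers $m\ge1$
and $l\ge0$, define the random field
\[
\eta_{m,l}(s,y)=\wick{\tw(s,y)^m\,\zeta(s,y)^l}.
\]
Note that $\eta_{1,0}=\tw$, and that each $\eta_{m,l}$ has bounded paths.

\begin{prop}\label{key}
Let $X_0\in C_0^\alpha$ for some $\alpha\in(0,1]$, let $i\in\{0,1,2\}$, and let $b$ be a
bounded measurable deterministic function on $(0,T)\times\OO$. Then for $p\ge1$,
\[
\Big\|\,\|S*(bV^i\eta_{m,l})\|_\infty\Big\|_{L^p(\Omega)}
\le C\|b\|_\infty h^{1+(m-1)\gamma}.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{stab}]
Put $V_n^\sharp=V(t_n)-R_n$ and
\[
U_n^\sharp=S(\theta h)V_n^\sharp+\zeta_n=U_n^*-S(\theta h)R_n .
\]
By \eqref{sup} and Lemma~\ref{flow}, the functions $U_n^*$, $R_n$ and $U_n^\sharp$ are
bounded by $K$. By \eqref{defect}, $V_0^\sharp=X_0$ and
\begin{align*}
V_{n+1}^\sharp&=S(h)V_n^\sharp+hS((1-\theta)h)\Psi_n(U_n^*)\\
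&=S((1-\theta)h)\Big(\Phi_h^{a_n}(U_n^\sharp)-\zeta_n
+h\big(\Psi_n(U_n^*)-\Psi_n(U_n^\sharp)\big)\Big).
\end{align*}
Subtract \eqref{gen}. The first two bounds of Lemma~\ref{flow} and the positivity
of $S$ give
\[
|V_{n+1}^\sharp-V_{n+1}|\le e^hS(h)|V_n^\sharp-V_n|+KhS(h)|R_n| .
\]
Iterating, we find $|V_n^\sharp-V_n|\le e^TKh\sum_{j<n}S(t_n-t_j)|R_j|$.
\end{proof}

For Proposition~\ref{key}, we begin with deterministic test functions.

\begin{lm}\label{chaos}
For $p\ge1$ and deterministic $\varphi$ with $\|\varphi\|_*<\infty$,
\[
\Big\|\int_0^T\!\!\int_\OO\varphi\,\eta_{m,l}\,dy\,ds\Big\|_{L^p(\Omega)}
\le Ch^{1+(m-1)\gamma}\|\varphi\|_* .
\]
\end{lm}

\begin{proof}
Write $\tw(s,y)=W(\widetilde g_{s,y})$ and $\zeta(s,y)=W(g^\zeta_{s,y})$. Let $f\in\hh$ and
$w=S*Qf$. By \eqref{repr}, for $s\in\II_j$ the function
$y\mapsto\la\widetilde g_{s,y},f\ra_\hh$ is either $w(s)-w(t_j)$ or
$w(s)-h^{-1}\int_{\II_j}w$. Its $L^r$ norm is at most $\int_{\II_j}\|\partial_tw\|_{L^r}dt$.
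The Cauchy--Schwarz inequality and \eqref{maxreg} then give
\[
\|\la\widetilde g,f\ra_\hh\|_{L^2(0,T;L^r)}\le h\|\partial_tw\|_{L^2(0,T;L^r)}
\le Ch\|f\|_\hh .
\]
Applying H\"older's inequality and taking the supremum over $\|f\|_\hh\le1$, we get
\begin{equation}\label{first}
\Big\|\iint\varphi(s,y)\,\widetilde g_{s,y}\,dy\,ds\Big\|_\hh\le Ch\|\varphi\|_* .
\end{equation}

Now let $k(s,y)=\widetilde g_{s,y}^{\otimes(m-1)}\otimes(g^\zeta_{s,y})^{\otimes l}$, with
$k=1$ if $m=1$ and $l=0$. Let $k_1,k_2,\dots$ be its coordinates in an orthonormal
basis of $\hh^{\otimes(m-1+l)}$. By Lemma~\ref{ou},
$\sum_ik_i(s,y)^2\le Ch^{2(m-1)\gamma}$. The variable to be estimated is the multiple
Wiener integral of $\iint\varphi\,\widetilde g\otimes k$. Applying \eqref{first} to each
$\varphi k_i$ gives
\begin{align*}
\Big\|\iint\varphi\,\widetilde g\otimes k\Big\|_{\hh^{\otimes(m+l)}}^2
&=\sum_i\Big\|\iint\varphi k_i\,\widetilde g\Big\|_\hh^2
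\le Ch^2\int_0^T\sum_i\|\varphi(s)k_i(s)\|_{L^{r'}}^2ds\\
&\le Ch^2\int_0^T\Big\|\varphi(s)\Big(\sum_ik_i(s)^2\Big)^{\frac12}\Big\|_{L^{r'}}^2ds .
\end{align*}
The last step is Minkowski's inequality, which applies because $r'\le2$. The
right-hand side is at most $Ch^{2+2(m-1)\gamma}\|\varphi\|_*^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $\Lambda=S*(b\eta_{m,l})$, so that $\Lambda(t,x)=\iint\Gamma_{t,x}\,b\,\eta_{m,l}$. By
Lemma~\ref{chaos} and \eqref{Gam}, for every $p$,
\[
\|\Lambda(t,x)-\Lambda(t',x')\|_{L^p(\Omega)}
\le C\|b\|_\infty h^{1+(m-1)\gamma}\big(|t-t'|^\gamma+|x-x'|^\gamma\big).
\]
Since $\Lambda$ is continuous and $\Lambda(0)=0$, Kolmogorov's theorem gives the claim for
$i=0$.

For $i=1,2$, expand $V^i=(u+Y)^i$ and absorb the powers of $u$ into $b$. It remains
to estimate $S*(Bb\eta_{m,l})$ for $B\in\{Y,Y^2\}$, and we do this pathwise. By
\eqref{Yreg}, the functions $B$, $\nabla B$, $\Delta B$ and $\partial_tB$ are bounded by $K$.
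Since $b\eta_{m,l}$ is bounded, $\Lambda$ belongs to $H^1(0,T;\HH)\cap L^2(0,T;\HH^2)$. So
does $B\Lambda$, and
\[
(\partial_t-\Delta)(B\Lambda)=Bb\eta_{m,l}+\Lambda(\partial_tB+\Delta B)
-2\operatorname{div}(\Lambda\nabla B).
\]
Duhamel's formula gives
\[
S*(Bb\eta_{m,l})=B\Lambda-S*\big(\Lambda(\partial_tB+\Delta B)\big)
+2S*\operatorname{div}(\Lambda\nabla B).
\]
In the last term we integrate by parts and use $\int|\nabla_yG_t(x,y)|dy\le Ct^{-1/2}$.
There is no boundary term, since $G_t(x,\cdot)$ vanishes on $\partial\OO$. Hence
$\|S*(Bb\eta_{m,l})\|_\infty\le K\|\Lambda\|_\infty$, and H\"older's inequality on $\Omega$ ends
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm1}]
Here $\theta=0$, $F_j=F$ and $U_j^*=X(t_j)$. We write $R_n=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\big(S*(F(V+\omega)-F(V+\zeta))\big)(t_n),\\
I_2&=\sum_{j<n}\int_{\II_j}S(t_n-s)\big(F(V(s)+\zeta_j)-F(V(t_j)+\zeta_j)\big)ds,\\
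I_3&=\sum_{j<n}\int_{\II_j}\big(S(t_n-s)-S(t_n-t_j)\big)F(X(t_j))ds,\\
I_4&=h\sum_{j<n}S(t_n-t_j)\big(F(X(t_j))-\Psi_j(X(t_j))\big).
\end{align*}
By \eqref{osc}, $\|I_2\|_\infty\le Kh\sum_jht_{j+1}^{\alpha/2-1}\le Kh$. By Lemma~\ref{semi}
and \eqref{Xreg}, $\|I_3\|_\infty\le Kh\int_0^{t_n}(t_n-s)^{\kappa/2-1}ds\le Kh$. By
Lemma~\ref{flow}, $\|I_4\|_\infty\le Kh$.

For $I_1$, let $\sigma=\E\omega^2$ and $\sigma^\zeta=\E\zeta^2$. We use \eqref{wick}, and we
expand the Wick powers of $\omega=\zeta+\tw$ by multilinearity. This gives
\begin{align*}
F(V+\omega)-F(V+\zeta)
&=(1-3\sigma-3V^2)\eta_{1,0}-3V(\eta_{2,0}+2\eta_{1,1})\\
&\quad-(\eta_{3,0}+3\eta_{2,1}+3\eta_{1,2})-3(\sigma-\sigma^\zeta)(V+\zeta).
\end{align*}
Proposition~\ref{key} applies to every term but the last. Moreover,
$\sigma(t,y)=\int_0^t\|Q^*G_s(y,\cdot)\|^2ds$, so $0\le\partial_t\sigma\le Ct^{2\gamma-1}$ by
\eqref{Gr}. Therefore
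\[
\int_0^T\|\sigma(s)-\sigma^\zeta(s)\|_\infty ds\le Ch\sum_j\int_{\II_j}t^{2\gamma-1}dt\le Ch .
\]
We conclude that $\max_n\|R_n\|_\infty\le Kh$. Proposition~\ref{stab} then gives
$\max_n\|X(t_n)-X_n\|_\infty\le Kh$, and in particular $\|X_n\|_\infty\le K$. Finally, for
$t\in[t_n,t_{n+1}]$,
\begin{align*}
\|X(t)-X^N(t)\|_\infty
&\le\|X(t_n)-X_n\|_\infty+h\|F(X)\|_\infty+h\|\Psi_n(X_n)\|_\infty\\
&\le Kh.\qedhere
\end{align*}
\end{proof}

\section{Higher strong convergence rate using time averages of the stochastic
convolution}\label{sec4}

We turn to the scheme \eqref{aspl} and to the main result of the paper.

\begin{tm}\label{tm2}
Let $d\le3$, let Assumption~\ref{ass} hold, and let $X_0\in C_0^{2\gamma}$. Then for
every $p\ge1$,
\[
\max_{n\le N}\ \sup_{x\in\OO}\big\|\widehat X_n(x)-X(t_n,x)\big\|_{L^p(\Omega)}
\le Ch^{1+\gamma}.
\]
In particular, the order is $\frac54$ if $d=1$, $Q=I$ and $X_0\in C_0^{1/2}$. It is
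$\frac32$ in case {\rm(b)} of Assumption~\ref{ass}, with $X_0\in C_0^1$.
\end{tm}

By Fubini's theorem, the same bound holds in $L^p(\Omega;L^q(\OO))$ for all finite
$p$ and $q$.

In this section the hypotheses of Theorem~\ref{tm2} are in force, and
$\theta=\frac12$, $\zeta_j=\bar\omega_j$, $F_j(z)=F(z)-3v_jz$. We write $\xi=O(\epsilon)$ if
$\|\xi\|_{(p)}\le C(p)\epsilon$ for every $p$, uniformly in $N$, in the indices and in the
time variables. By H\"older's inequality, such bounds can be multiplied. Let
$\bar X_j$ and $\bar V_j$ be the averages of $X$ and $V$ over $\II_j$. On $\II_j$ we put
\[
\bar X=\bar X_j,\qquad \widetilde V=V-\bar V_j,\qquad
\widetilde X=X-\bar X_j=\widetilde V+\tw .
\]
Lemmas~\ref{semi}, \ref{ou} and~\ref{pri}, with $\alpha=2\gamma$, give
\begin{gather}
\|X(s,y)-X(t,x)\|_{L^p(\Omega)}\le C\big(|t-s|^\gamma+|x-y|^{2\gamma}\big),\label{Xhol}\\
[V(t)]_{2\gamma,p}+[F(X(t))]_{2\gamma,p}+[F(\bar X_j)]_{2\gamma,p}\le C,\label{Fhol}\\
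\tw=O(h^\gamma),\qquad \widetilde X=O(h^\gamma),\qquad
\widetilde V=O\big(h^\gamma(j+1)^{\gamma-1}\big)\ \text{ on }\II_j.\label{small}
\end{gather}
With $S_{n,j}=S(t_n-t_j-\frac h2)$, the defect \eqref{defect} is
$R_n=II_1+II_2+II_3$, where
\begin{align*}
II_1&=\sum_{j<n}\int_{\II_j}\big(S(t_n-s)-S_{n,j}\big)F_j(\bar X_j)\,ds,\\
II_2&=h\sum_{j<n}S_{n,j}\big(F_j(\bar X_j)-\Psi_j(U_j^*)\big),\\
II_3&=\sum_{j<n}\int_{\II_j}S(t_n-s)\big(F(X(s))-F_j(\bar X_j)\big)ds .
\end{align*}

\subsection{Error of the midpoint rule}

For fixed $n$ and $x$, let
\begin{equation}\label{phi}
\varphi(s,y)=G_{t_n-s}(x,y)-G_{t_n-t_j-h/2}(x,y),\qquad s\in\II_j,\ j<n,
\end{equation}
and let $\varphi=0$ for $s\ge t_n$. Define also $M=\int_0^hS(\rho)d\rho-hS(\frac h2)$.

\begin{lm}\label{mid}
For $s\in\II_j$ and $j<n$,
\begin{gather}
\int_\OO|\varphi(s,y)|dy\le\frac C{n-j},\qquad \|\varphi\|_*\le Ch^\gamma,\label{phi1}\\
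\int_\OO|\varphi(s,y)|\big((t_n-t_j)^\gamma+|x-y|^{2\gamma}\big)dy
\le Ch(t_n-t_j)^{\gamma-1}.\label{phi2}
\end{gather}
Moreover, for $\tau\in[0,T]$ and every $\EE$-valued random variable $\xi$,
\begin{equation}\label{M}
\|MS(\tau)\xi\|_{(p)}\le Ch^3(\tau+h)^{\gamma-2}[\xi]_{2\gamma,p}.
\end{equation}
\end{lm}

\begin{proof}
If $j=n-1$, we estimate the two terms of $\varphi$ separately. If $j\le n-2$, we use
\[
|\varphi(s,y)|\le\int_{t_n-t_{j+1}}^{t_n-t_j}|\partial_\tau G_\tau(x,y)|d\tau,
\]
where $\tau$ is comparable to $t_n-t_j$. The two spatial integrals are then bounded
by means of \eqref{gauss}. In the same way, \eqref{Gr} gives
\[
\|\varphi\|_*^2\le Ch^{2\gamma}+C\sum_{l\ge1}h^3(lh)^{2\gamma-3}\le Ch^{2\gamma}.
\]
For $\tau\le h$, \eqref{M} follows from Lemma~\ref{semi} and the identity
$M=\int_0^h(S(\rho)-I)d\rho-h(S(\frac h2)-I)$. For $\tau>h$, the error formula of the
midpoint rule bounds the left-hand side of \eqref{M} by
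$h^3\sup_{0\le\rho\le h}\|A^2S(\tau+\rho)\xi\|_{(p)}$, and Lemma~\ref{semi} applies again.
\end{proof}

\begin{prop}\label{det}
We have $II_1=O(h^{1+\gamma})$ and $II_2=O(h^{1+\gamma})$.
\end{prop}

\begin{proof}
The contribution of $F(\bar X_j)$ to $II_1$ is $\sum_{j<n}MS(t_n-t_{j+1})F(\bar X_j)$. By
\eqref{M} and \eqref{Fhol}, it is of order
\begin{equation}\label{sum}
\sum_{l\ge1}h^3(lh)^{\gamma-2}\le Ch^{1+\gamma}.
\end{equation}
By \eqref{phi1}, the contribution of $-3v_j\bar X_j=O(h^{2\gamma})$ is of order
$h^{1+2\gamma}(1+\log N)\le Ch^{1+\gamma}$.

For $II_2$, we average the mild formulation of $V$ over $\II_j$ and obtain
\[
\bar X_j-U_j^*=\frac1hMV(t_j)
+\frac1h\int_{\II_j}\int_{t_j}^sS(s-\rho)F(X(\rho))\,d\rho\,ds .
\]
By \eqref{M} and \eqref{Fhol},
\[
MV(t_j)=MS(t_j)X_0+\int_0^{t_j}MS(t_j-\rho)F(X(\rho))d\rho
=O\big(h^3t_{j+1}^{\gamma-2}+h^{2+\gamma}\big).
\]
Let $\rho\le s$ belong to $\II_j$. Lemma~\ref{semi}, together with \eqref{osc},
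\eqref{Fhol} and \eqref{small}, shows that $(S(s-\rho)-I)F(X(\rho))=O(h^\gamma)$ and that
\[
U_j^*-X(\rho)=\big(S(\tfrac h2)-I\big)V(t_j)+V(t_j)-V(\rho)-\tw(\rho)=O(h^\gamma).
\]
Since $v_j\le Ch^{2\gamma}$, it follows that $S(s-\rho)F(X(\rho))=F_j(U_j^*)+O(h^\gamma)$.
Consequently,
\[
\bar X_j=U_j^*+\tfrac h2F_j(U_j^*)+O\big(h^2t_{j+1}^{\gamma-2}+h^{1+\gamma}\big).
\]
We apply the polynomial $F_j$ and use the last bound of Lemma~\ref{flow}. This gives
\[
F_j(\bar X_j)-\Psi_j(U_j^*)=O\big(h^2t_{j+1}^{\gamma-2}+h^{1+\gamma}\big).
\]
It remains to multiply by $h$, sum over $j$ and use \eqref{sum}.
\end{proof}

\subsection{Error due to averaging}

The correction $v_j$ is needed in the next estimate. It cancels the mean of
$\tw^2$, which is of size $h^{2\gamma}$.

\begin{prop}\label{sto}
We have $II_3=O(h^{1+\gamma})$.
\end{prop}

\begin{proof}
Let $c_1=\E\tw^2$ and $c_2=\E[\tw\zeta]$. These are deterministic functions bounded by
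$Ch^\gamma$, and $v_j$ is the average of $c_1$ over $\II_j$. On $\II_j$,
\[
F(X)-F_j(\bar X)=F'(\bar X)\widetilde X-3\bar X(\widetilde X^2-v_j)-\widetilde X^3 .
\]
By \eqref{wick},
\[
\tw^2=\eta_{2,0}+c_1,\qquad \tw^3=\eta_{3,0}+3c_1\tw,\qquad
\zeta\eta_{2,0}=\eta_{2,1}+2c_2\tw .
\]
Using also $\bar X=V-\widetilde V+\zeta$, we get $F(X)-F_j(\bar X)=D_1+D_2+D_3+D_4$ with
\begin{align*}
D_1&=-3V\eta_{2,0}-3\eta_{2,1}-\eta_{3,0}-(3c_1+6c_2)\eta_{1,0},\\
D_2&=3\widetilde V\eta_{2,0}-3\bar X(\widetilde X^2-\tw^2)-(\widetilde X^3-\tw^3),\\
D_3&=F'(\bar X)\widetilde V-3\bar X(c_1-v_j),\\
D_4&=F'(\bar X)\tw .
\end{align*}
We estimate $II_{3i}=(S*D_i)(t_n)$ for $i=1,\dots,4$.

Proposition~\ref{key} gives $II_{31}=O(h^{1+\gamma})$.

Each term of $D_2$ is the product of $\widetilde V$ and a factor $O(h^\gamma)$. By
\eqref{small}, $II_{32}$ is therefore of order
$h^{1+2\gamma}\sum_{j<N}(j+1)^{\gamma-1}\le Ch^{1+\gamma}$.

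The fields $D_3$ and $D_4$ have time average zero on each $\II_j$. Hence, with $\varphi$
as in \eqref{phi},
\[
II_{3i}(x)=\iint\varphi\,D_i\,dy\,ds,\qquad i=3,4 .
\]
By \eqref{phi1} and \eqref{small}, $II_{33}$ is of order
\[
h^{1+\gamma}\sum_{j<n}\frac{(j+1)^{\gamma-1}}{n-j}+h^{1+2\gamma}\sum_{j<n}\frac1{n-j}
\le Ch^{1+\gamma}.
\]
Here the first sum is bounded by H\"older's inequality with exponents $3$ and
$\frac32$, because $\gamma\le\frac12$.

In $II_{34}$ we freeze the coefficient at $(t_n,x)$:
\[
II_{34}(x)=F'(X(t_n,x))\iint\varphi\,\tw
+\iint\varphi\,\big(F'(\bar X)-F'(X(t_n,x))\big)\tw .
\]
By Lemma~\ref{chaos} and \eqref{phi1}, the first term is of order
$h\|\varphi\|_*\le Ch^{1+\gamma}$. By \eqref{Xhol},
\[
\|F'(\bar X_j(y))-F'(X(t_n,x))\|_{L^{2p}(\Omega)}
\le C\big((t_n-t_j)^\gamma+|x-y|^{2\gamma}\big).
\]
Using \eqref{phi2} and $\tw=O(h^\gamma)$, we bound the $L^p(\Omega)$ norm of the second
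term by $Ch^{1+\gamma}\sum_{j<n}h(t_n-t_j)^{\gamma-1}\le Ch^{1+\gamma}$.
\end{proof}

\subsection{Strong convergence order $1+\gamma$ of the averaged scheme}

\begin{proof}[Proof of Theorem~\ref{tm2}]
Propositions~\ref{det} and~\ref{sto} show that $R_n=O(h^{1+\gamma})$. Since
$X(t_n)-\widehat X_n=V(t_n)-V_n$, Proposition~\ref{stab} gives
\[
\|X(t_n)-\widehat X_n\|_{(p)}
\le\|R_n\|_{(p)}+\|K\|_{L^{2p}(\Omega)}\,h\sum_{j<n}\|R_j\|_{(2p)}
\le Ch^{1+\gamma}.\qedhere
\]
\end{proof}

At the price of an arbitrarily small loss, both suprema can be moved inside the
expectation.

\begin{cor}
Under the hypotheses of Theorem~\ref{tm2}, for all $p\ge1$ and $\epsilon>0$,
\[
\Big\|\max_{n\le N}\|\widehat X_n-X(t_n)\|_\infty\Big\|_{L^p(\Omega)}
\le Ch^{1+\gamma-\epsilon}.
\]
\end{cor}

\begin{proof}
By Proposition~\ref{stab}, it suffices to bound $\max_n\|R_n\|_\infty$. From
\eqref{defect} and \eqref{gauss} we get $\|\nabla R_n\|_\infty\le K$. Let $\mathcal N$ be an
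$h^2$-net of $\OO$ with at most $CN^{2d}$ points. For $q\ge p$,
\[
\max_n\|R_n\|_\infty\le Kh^2
+\Big(\sum_{n\le N}\sum_{x\in\mathcal N}|R_n(x)|^q\Big)^{\frac1q}.
\]
The right-hand side has $L^q(\Omega)$ norm at most $CN^{(2d+1)/q}h^{1+\gamma}$, and we take
$q$ large.
\end{proof}

\begin{rk}
In Sections~\ref{sec3} and~\ref{sec4}, the boundary condition enters only through the
facts collected in Section~\ref{sec2}. These also hold on the torus, where one uses
the full H\"older norm in Lemma~\ref{semi} and defines $\HH^\nu$ by means of $I-A$.
Theorems~\ref{tm1} and~\ref{tm2} therefore hold in the periodic setting of
\cite{DGK24} as well.
\end{rk}

\section{Optimality of the rates in the space-time white noise case}\label{sec5}

The following bounds apply to any approximation built from the stated
information, whatever its computational cost.

\begin{tm}\label{tm3}
Let $\OO=(0,1)$, $Q=I$ and $X_0\in\EE$. There exist $c>0$ and $N_0$, depending only on
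$T$ and $X_0$, such that the following holds for all $N\ge N_0$ and all $\HH$-valued
random variables $Z$.
\begin{enumerate}
\item[(i)] If $Z$ is a measurable function of $\omega(t_1),\dots,\omega(t_N)$, then
\[
\|X(T)-Z\|_{L^2(\Omega;\HH)}\ge cN^{-1}.
\]
\item[(ii)] Let $b_{k,i}\in L^2(0,T)$, $k\ge1$, $1\le i\le N$, be arbitrary deterministic
functions. If $Z$ is a measurable function of the variables
$\int_0^Tb_{k,i}\,d\beta_k$, then
\[
\|X(T)-Z\|_{L^2(\Omega;\HH)}\ge cN^{-\frac54}.
\]
\end{enumerate}
\end{tm}

Part (i) applies to \eqref{spl}. Part (ii), with $2N$ in place of $N$, applies to
\eqref{aspl}. For white noise and $X_0\in C_0^{1/2}$, the strong orders of the two
schemes are thus exactly $1$ and $\frac54$.

We shall test $X(T)$ against random variables which are orthogonal to all
functions of the data. Here $e_k(x)=\sqrt2\sin(k\pi x)$ and $\lambda_k=\pi^2k^2$. Given a
deterministic $\psi\in\EE$, let $\xi=\la X(T),\psi\ra$, and let $P\in C([0,T];\EE)$ be the
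pathwise mild solution of
\[
-\partial_sP=AP+F'(X)P,\qquad P(T)=\psi .
\]
Since $F'\le1$, we have $\|P\|_\infty\le e^T\|\psi\|_\infty$. For $k\ge1$ and $z\in H^1(0,T)$
with $z(0)=0$, we put
\[
f_{k,z}=(z'+\lambda_kz)e_k,\qquad\text{so that}\qquad S*f_{k,z}=ze_k .
\]

\begin{lm}\label{ibp}
Let $f=f_{k,z}$. Then
\begin{equation}\label{ibp1}
\E[\xi W(f)]=z(T)\la e_k,\psi\ra+\int_0^Tz(s)\,\E\la P(s)F'(X(s)),e_k\ra\,ds .
\end{equation}
Moreover, there are numbers $\delta_k\to0$, depending only on $T$, $X_0$ and $\psi$, with
the following property. If $\chi$ is a function of $(\beta_l)_{l\ne k}$ with $|\chi|\le1$,
and $\mu=-6\,\E[\chi PX]$, then
\begin{equation}\label{ibp2}
\Big|\E\big[\chi\xi\big(W(f)^2-\|f\|_\hh^2\big)\big]
-\int_0^Tz(s)^2\la\mu(s),e_k^2\ra\,ds\Big|\le\delta_k\|z\|_{L^2(0,T)}^2 .
\end{equation}
\end{lm}

\begin{proof}
Let $X^\epsilon$ solve $X^\epsilon=u+S*F(X^\epsilon)+\omega+\epsilon ze_k$. The linearization of this
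equation is an invertible Volterra operator on $C([0,T];\EE)$. By the implicit
function theorem, $\epsilon\mapsto X^\epsilon$ is smooth. Write
$\partial_\epsilon X^\epsilon=ze_k+w_1$ and $\partial_\epsilon^2X^\epsilon=w_2$. Then $w_1(0)=w_2(0)=0$ and
\begin{align*}
\partial_tw_1&=Aw_1+F'(X^\epsilon)w_1+zF'(X^\epsilon)e_k,\\
\partial_tw_2&=Aw_2+F'(X^\epsilon)w_2-6X^\epsilon(ze_k+w_1)^2 .
\end{align*}
By \eqref{sup} and $F'\le1$, the functions $X^\epsilon$, $w_1$ and $w_2$ are bounded by a
polynomial in $\|\omega\|_\infty$, uniformly for $|\epsilon|\le1$.

The shift in the direction $f$ does not affect $\chi$, so the Cameron--Martin formula
reads
\[
\E[\chi\la X^\epsilon(T),\psi\ra]
=\E\big[\chi\xi\exp\big(\epsilon W(f)-\tfrac12\epsilon^2\|f\|_\hh^2\big)\big].
\]
The bounds above allow us to differentiate twice at $\epsilon=0$. By duality,
$\la w_i(T),\psi\ra$ is the space-time integral of $P$ times the source term in the
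equation for $w_i$. The first derivative, with $\chi=1$, gives \eqref{ibp1}. The second
derivative gives
\begin{equation}\label{second}
\E\big[\chi\xi\big(W(f)^2-\|f\|_\hh^2\big)\big]
=-6\,\E\Big[\chi\int_0^T\la PX,(ze_k+w_1)^2\ra\,ds\Big].
\end{equation}

Let $\vartheta_k=\sup_s\|(-A)^{-1/2}(F'(X(s))e_k)\|$. The sequence $e_k$ tends weakly to
zero, $(-A)^{-1/2}$ is compact, and $s\mapsto F'(X(s))$ is continuous in the supremum
norm. Hence $\vartheta_k\to0$ almost surely. Also, $\vartheta_k\le K$. Testing the equation
for $w_1$ with $w_1$ gives
\[
\frac d{dt}\|w_1\|^2\le2\|w_1\|^2+\vartheta_k^2z^2,\qquad\text{so that}\qquad
\|w_1\|_\hh\le C\vartheta_k\|z\|_{L^2(0,T)}.
\]
The terms of \eqref{second} which contain $w_1$ are therefore bounded by
$\delta_k\|z\|_{L^2(0,T)}^2$, where $\delta_k=C\,\E[\|X\|_\infty(\vartheta_k+\vartheta_k^2)]$. By
dominated convergence, $\delta_k\to0$.
\end{proof}

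\begin{proof}[Proof of Theorem~\ref{tm3}]
We may assume that $Z\in L^2(\Omega;\HH)$.

(i) The function $\E F'(X(T))$ is continuous on $[0,1]$ and equals $1$ at the
endpoints. Hence $\psi=e_1\,\E F'(X(T))$ is a nonzero element of $\EE$. For this $\psi$,
the continuous function $s\mapsto\E\la P(s)F'(X(s)),e_1\ra$ equals $\|\psi\|^2$ at $s=T$. It
is thus at least $\frac12\|\psi\|^2$ on some interval $[T-\tau,T]$, $0<\tau<T$.

Let $h\le\tau/2$, and let $t_*$ be the first grid point in this interval. Set
\[
z(s)=h\sin^2(\pi s/h)\mathbf 1_{s\ge t_*},\qquad f=f_{1,z}.
\]
Then $\|f\|_\hh\le C$, $\int_0^Tz\,ds\ge h\tau/4$, and $z$ vanishes on the grid. By
\eqref{repr}, $\E[\omega(t_n,x)W(f)]=z(t_n)e_1(x)=0$ for all $n$ and $x$. So $W(f)$ is
independent of $Z$, and \eqref{ibp1} gives
\[
ch\le\E[\xi W(f)]=\E\big[\la X(T)-Z,\psi\ra W(f)\big]\le C\|X(T)-Z\|_{L^2(\Omega;\HH)}.
\]

(ii) We first choose $\psi$ and $\chi$, independently of $N$ and of the $b_{k,i}$. By
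\eqref{gauss} and \eqref{sup}, $\E\|V(T)\|_{\HH^1}^2<\infty$, whereas
\[
\E\|\omega(T)\|_{\HH^1}^2=\frac12\sum_k(1-e^{-2\lambda_kT})=\infty .
\]
So $X(T)$ is not almost surely zero, and we can fix $\psi\in\{e_1,e_2,\dots\}$ with
$\E|\xi|>0$. By martingale convergence, there is $k_0$ such that
\[
\chi=-\E[\operatorname{sgn}\xi\mid\beta_1,\dots,\beta_{k_0}]
\]
satisfies $\E[\chi\xi]<0$. The function $\mu$ of Lemma~\ref{ibp} is continuous on
$[0,T]\times[0,1]$, and $\la\mu(T),1\ra=-6\,\E[\chi\xi]>0$. Since $e_k^2=1-\cos(2k\pi x)$, the
Riemann--Lebesgue lemma shows that $\la\mu(s),e_k^2\ra\to\la\mu(s),1\ra$, uniformly in $s$.
By \eqref{ibp2}, there exist $\mu_0>0$, $\tau\in(0,T)$ and $k_1>k_0$ such that
\begin{equation}\label{pos}
\E\big[\chi\xi\big(W(f_{k,z})^2-\|f_{k,z}\|_\hh^2\big)\big]\ge\mu_0\|z\|_{L^2(0,T)}^2
\end{equation}
for all $k\ge k_1$ and all $z\in H^1(0,T)$ which vanish on $[0,T-\tau]$.

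Now let $N\ge k_1^2$, and let $\mathcal Z$ be the span of the $2N$ functions
\[
\mathbf 1_{s\ge T-\tau}\sin\big(l\pi(s-T+\tau)/\tau\big),\qquad 1\le l\le2N .
\]
Fix an integer $k\in(\sqrt N,2\sqrt N]$. The map $z\mapsto z'+\lambda_kz$ is injective on
$\mathcal Z$, and
\[
\|z'+\lambda_kz\|_{L^2(0,T)}\le(2\pi/\tau+4\pi^2)N\|z\|_{L^2(0,T)},\qquad z\in\mathcal Z .
\]
Its image has dimension $2N$. It therefore contains $N$ orthonormal functions which
are orthogonal to $b_{k,1},\dots,b_{k,N}$. Their preimages $z_{k,1},\dots,z_{k,N}$ have
$L^2$ norm at least $c/N$.

Let $L$ be the number of pairs $(k,i)$ obtained in this way, so that
$L\ge\frac12N^{3/2}$. The variables $W_{k,i}=W(f_{k,z_{k,i}})$ are independent standard
normal variables. They are uncorrelated with the observed functionals and with
$\beta_1,\dots,\beta_{k_0}$, hence jointly independent of $(Z,\chi)$. It follows that
\[
\Xi=\chi\sum_{k,i}\big(W_{k,i}^2-1\big)
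\]
satisfies $\E[\la Z,\psi\ra\Xi]=0$ and $\E\Xi^2\le2L$. Summing \eqref{pos} over all pairs,
we find
\[
cLN^{-2}\le\E[\xi\Xi]=\E\big[\la X(T)-Z,\psi\ra\Xi\big]
\le\sqrt{2L}\,\|X(T)-Z\|_{L^2(\Omega;\HH)}.
\]
The error is thus at least $c\sqrt L\,N^{-2}\ge cN^{-5/4}$.
\end{proof}

\end{document}
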